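# A Short Proof of the PSpace Criterion for Non-Expansive Quantitative Coalgebraic Logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Non-expansive quantitative modal logics take truth values in the unit interval and combine modalities with minimum, negation and constant shifts. Gebhart, Schröder and Wild have shown, in coalgebraic generality, that satisfiability in such a logic is in PSpace if its modalities are described by co-rules that are accessible in polynomial space and introduce no new denominators. Their proof uses a tableau calculus, a construction that glues models together, and Savitch's theorem. We prove the same theorem without any of these. Rounding to a finite grid commutes with the propositional connectives, and applying the functor to a model removes one layer of modalities. These two facts give a deterministic recursion whose correctness is a single chain of equivalences. We include the application to the logic of *generally*.

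**Keywords.** Quantitative modal logics, coalgebra, satisfiability, complexity

## 1 Introduction

In quantitative modal logic, a formula holds at a state to a degree between 0 and 1. The *satisfiability problem* asks whether finitely many rational bounds on such degrees, strict or non-strict, can be met at one state of some model. Its difficulty depends on the propositional connectives. The *non-expansive* base consists of minimum, negation and subtraction of constants, and lies between the Zadeh and Łukasiewicz bases. Over this base, fuzzy $\mathcal{ALC}$ has the same complexity as its two-valued counterpart [2].

Gebhart, Schröder and Wild [1] extend the PSpace upper bound to coalgebraic logics, in which a functor $F$ determines the type of transition system. They describe modalities by *co-rules*, which list the kinds of successors needed to meet given bounds on modal formulas. Their main theorem [1, Theorem 5.10] states that satisfiability is in PSpace for every *polynomial-space bounded* logic, that is, every logic with a suitably tractable set of co-rules. The principal instance is the probabilistic logic of *generally* [10].

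The proof in [1] has several stages. A local reduction lemma builds a model by attaching a new root to a disjoint union of models. A propositional tableau calculus with seven rules is verified rule by rule. A second reduction lemma combines these results with the co-rules. A nondeterministic algorithm is then proved correct and determinized by Savitch's theorem.

We give a shorter proof, based on two observations.

1. Let $D$ be a common denominator of the input. The map that fixes the multiples of $1/D$ and sends each gap between them to its midpoint commutes with all connectives in the input. This replaces the tableau calculus.
2. If $M=(X,\xi)$ is a model, then so is $FM=(FX,F\xi)$. Its states are all the possible transition structures over $M$, so the co-rules describe exactly what is satisfied in $FM$ in terms of what is satisfied in $M$. This replaces the reduction lemmas.

For an input of modal depth $k$, we obtain a recursion that checks whether the input is satisfied in $F^kM$. The recursion never inspects $M$, and everything satisfied in $M$ is also satisfied in $F^kM$. Hence it decides satisfiability. We do not need to extract a model from a run, or to argue soundness and completeness separately. The proof of the main theorem uses no external results.

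**Related Work.** The theorem, the notion of co-rule and the use of a common denominator to bound the size of recursive calls are due to Gebhart, Schröder and Wild [1]. Both of our tools have been used before for other purposes. The same authors round the atoms and roles of an interpretation to grid points and midpoints in order to internalize TBoxes in non-expansive fuzzy $\mathcal{ALC}$ [2, Section 3]. They treat the connectives by proof rules, there and in their later work on interpolation [3]. We round only a vector of truth values and never a model, so nothing is required about how modalities interact with rounding. Reductions to finitely many relevant degrees are also familiar from Zadeh description logics [11].

The models $F^kM$ come from Pattinson's method of induction along the terminal sequence [6]; see also [4, Section 8]. Depth-first evaluation in polynomial space goes back to Ladner [5], and its coalgebraic form to Schröder and Pattinson [8, 9]. Our contribution is to combine these ideas into a direct proof of the criterion.

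**Organization.** Section 2 recalls the logic. Section 3 states the hypothesis of the theorem and introduces the model $FM$. Section 4 gives the recursion and proves it correct, and Section 5 derives the main theorem. Section 6 treats the logic of *generally*.

## 2 Non-Expansive Quantitative Coalgebraic Logic

We recall the setting of [1].

**Syntax.** Given a set $\Lambda$ of modal operators, formulas are generated by

$$\phi,\psi ::= 0\mid\neg\phi\mid\phi\ominus c\mid\phi\land\psi\mid\heartsuit\phi\qquad(c\in[0,1]\cap\mathbb Q,\ \heartsuit\in\Lambda).$$

We write operators as if they were unary. For any other finite arity, read the formula or variable under $\heartsuit$ as a tuple; all definitions and proofs then apply componentwise. In particular, propositional atoms are nullary operators. Every modal operator, including a nullary one, contributes 1 to the *modal depth*.

**Semantics.** A *logic* consists of $\Lambda$, a functor $F\colon\mathsf{Set}\to\mathsf{Set}$, and a *predicate lifting* for each $\heartsuit\in\Lambda$. The latter is a family of maps $[\![\heartsuit]\!]_X\colon[0,1]^X\to[0,1]^{FX}$ that is *natural*:

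$$[\![\heartsuit]\!]_Y(f)\circ Fg=[\![\heartsuit]\!]_X(f\circ g)\qquad(g\colon X\to Y,\ f\colon Y\to[0,1]).$$

A *model* $M=(X,\xi)$ consists of a set $X$ of states and a map $\xi\colon X\to FX$. We require $X\neq\emptyset$, which does not affect satisfiability. Each formula denotes a function $X\to[0,1]$:

$$
\begin{gathered}
[\![0]\!]_M=0,\qquad [\![\neg\phi]\!]_M=1-[\![\phi]\!]_M,\qquad [\![\phi\ominus c]\!]_M=\max(0,[\![\phi]\!]_M-c),\\
[\![\phi\land\psi]\!]_M=\min([\![\phi]\!]_M,[\![\psi]\!]_M),\qquad [\![\heartsuit\phi]\!]_M=[\![\heartsuit]\!]_X([\![\phi]\!]_M)\circ\xi .
\end{gathered}
$$

**The logic of 'generally'.** Let $\mathcal DX$ be the set of discrete probability distributions on $X$, with maps acting by image measures, and let $\mathsf{At}$ be a set of atoms. The logic $\mathcal L_{\mathsf{gen}}$ has the functor $FX=\mathcal DX\times[0,1]^{\mathsf{At}}$. Atoms take their values from the second component, and there is one unary operator, given by

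$$[\![\boldsymbol G]\!]_X(f)(\mu,g)=\sup_{\alpha\in[0,1]}\min\bigl(\alpha,\mu(f\ge\alpha)\bigr).$$

**Sequents.** An *interval* is a subinterval of $[0,1]$ with rational endpoints. It may be open, closed, half-open or empty. A *(tableau) sequent* $\Gamma$ is a finite set of *literals* $\phi\in I$, where $\phi$ is a formula and $I$ an interval. A state $x$ of $M$ *satisfies* $\Gamma$ if $[\![\phi]\!]_M(x)\in I$ for all these literals. We say that $\Gamma$ is *satisfied in $M$* if some state of $M$ satisfies it, and *satisfiable* if it is satisfied in some model. The size $|\Gamma|$ is the length of $\Gamma$, with rationals written as binary fractions in lowest terms.

## 3 The One-Step Logic and Modal Co-Rules

The hypothesis of the theorem concerns a single layer of modalities, with variables in place of their arguments.

**Definition 3.1.**

1. A *premise* is a set $P=\{\heartsuit_1v_1\in I_1,\dots,\heartsuit_nv_n\in I_n\}$ in which the intervals are nonempty, the expressions $\heartsuit_iv_i$ are distinct, and no variable occurs twice.
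2. A *co-rule* consists of a premise $P$ and a finite, possibly empty, list of *conclusions*. A conclusion $\Delta$ assigns an interval $\Delta(v)$ to each variable $v$ of $P$.
3. A *valuation* $\tau$ on a nonempty set $X$ assigns a function $\tau(v)\colon X\to[0,1]$ to each variable of $P$. It *realizes* $\Delta$ if there is $x\in X$ such that $\tau(v)(x)\in\Delta(v)$ for all $v$.
4. For $t\in FX$, we write $(X,\tau,t)\models P$ if $[\![\heartsuit_i]\!]_X(\tau(v_i))(t)\in I_i$ for all $i$.

**Definition 3.2.** A logic is *polynomial-space bounded* if one can assign to each premise $P$ a set $\mathcal R_P$ of co-rules with premise $P$ such that the following hold.

- **(R1)** For every valuation $\tau$ on a nonempty set $X$, there is $t\in FX$ with $(X,\tau,t)\models P$ iff $\tau$ realizes all conclusions of some co-rule in $\mathcal R_P$.
- **(R2)** The endpoints in these conclusions lie in the additive group generated by 1 and the endpoints in $P$.
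- **(R3)** The co-rules in $\mathcal R_P$, and the conclusions of each, have indices of bit length polynomial in $|P|$. Given $P$ and such indices $i,j$, one can decide whether co-rule $i$ exists, decide whether it has a conclusion $j$, and compute that conclusion, all in space polynomial in $|P|$.

**Remark 3.3.** Every logic that is polynomial-space bounded in the sense of [1, Definition 5.8] meets Definition 3.2. Our premises are propositionally saturated one-step sequents in the terminology of [1]. The two directions of (R1) are the definitions of one-step soundness and one-step tableau completeness, and (R2) is the endpoint condition. Exponential branching gives the index lengths in (R3), and the functions $\mathsf{concls}$ and $\mathsf{concl}$ give the algorithms. We ask for slightly less than [1], since we exclude repeated variables and allow gaps in the numbering.

Condition (R1) quantifies over all $t\in FX$. We make these elements the states of a model. For $M=(X,\xi)$, put

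$$FM=(FX,F\xi).$$

This is a model, since $F\xi\colon FX\to FFX$ and $FX$ contains the nonempty image of $\xi$.

**Lemma 3.4.** *For every model $M=(X,\xi)$ and formula $\phi$,*

$$\text{(a)}\quad[\![\phi]\!]_{FM}\circ\xi=[\![\phi]\!]_M,\qquad\qquad\text{(b)}\quad[\![\heartsuit\phi]\!]_{FM}=[\![\heartsuit]\!]_X([\![\phi]\!]_M).$$

*In particular, every sequent satisfied in $M$ is satisfied in $FM$.*

*Proof.* If (a) holds for $\phi$, then naturality gives

$$[\![\heartsuit\phi]\!]_{FM}=[\![\heartsuit]\!]_{FX}([\![\phi]\!]_{FM})\circ F\xi=[\![\heartsuit]\!]_X([\![\phi]\!]_{FM}\circ\xi)=[\![\heartsuit]\!]_X([\![\phi]\!]_M).$$

This is (b), and composing with $\xi$ gives (a) for $\heartsuit\phi$. The propositional connectives act pointwise and so preserve (a). Both claims follow by induction on $\phi$. ∎

## 4 A Recursion Based on Rounding

Fix a polynomial-space bounded logic and an integer $D\ge1$. A *$D$-sequent* is a sequent whose endpoints and shift constants are multiples of $1/D$. For real $z$, put

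$$r(z)=\frac{\lfloor Dz\rfloor+\lceil Dz\rceil}{2D}.$$

The map $r$ fixes the multiples of $1/D$ and sends each open gap between consecutive multiples to its midpoint. It maps $[0,1]$ onto

$$H=\Bigl\{0,\tfrac1{2D},\tfrac2{2D},\dots,1\Bigr\}.$$

For $h\in H$, the fibre $r^{-1}(h)$ is a nonempty interval whose endpoints are multiples of $1/D$.

Given a $D$-sequent $\Gamma$, let $\heartsuit_1\psi_1,\dots,\heartsuit_n\psi_n$ be its distinct outermost modal subformulas. The formulas of $\Gamma$ are propositional combinations of these. For $b\in[0,1]^n$, write $b\models\Gamma$ if all literals of $\Gamma$ hold when each $\heartsuit_i\psi_i$ is given the value $b_i$. We apply $r$ to vectors componentwise.

**Lemma 4.1.** *For every $D$-sequent $\Gamma$, we have $b\models\Gamma$ iff $r(b)\models\Gamma$.*

*Proof.* The map $r$ is monotone and odd, and commutes with translation by multiples of $1/D$. Hence $r(0)=0$ and, for every such multiple $c$,

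$$r(1-z)=1-r(z),\qquad r(\max(0,z-c))=\max(0,r(z)-c),\qquad r(\min(y,z))=\min(r(y),r(z)).$$

So a formula of $\Gamma$ that has value $z$ under $b$ has value $r(z)$ under $r(b)$. The numbers $z$ and $r(z)$ are equal or lie in the same gap, so they belong to the same intervals of $\Gamma$. ∎

For $a\in H^n$, define the premise

$$P_a=\{\heartsuit_iv_i\in r^{-1}(a_i)\mid 1\le i\le n\}.$$

For a conclusion $\Delta$ of a co-rule with premise $P_a$, let $\Delta[\psi]$ be the sequent $\{\psi_i\in\Delta(v_i)\mid 1\le i\le n\}$.

**Definition 4.2.** We define a predicate $\mathsf{Sat}$ on $D$-sequents. If $\Gamma$ contains no modal operator, its formulas are constant, and $\mathsf{Sat}(\Gamma)$ means that all its literals are true. Otherwise, $\mathsf{Sat}(\Gamma)$ means that

> there are $a\in H^n$ with $a\models\Gamma$ and a co-rule $R\in\mathcal R_{P_a}$ such that $\mathsf{Sat}(\Delta[\psi])$ holds for all conclusions $\Delta$ of $R$.

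The recursion is well defined: $\Delta[\psi]$ is a $D$-sequent by (R2), and it has smaller modal depth than $\Gamma$.

**Example 4.3.** Let $D=2$ and $\Gamma=\{(\boldsymbol Gp\ominus\frac12)\land\neg\boldsymbol Gq\in(0,\frac12)\}$. One of the vectors with $a\models\Gamma$ is $a=(1,\frac34)$. Its premise is $P_a=\{\boldsymbol Gv_1\in[1,1],\ \boldsymbol Gv_2\in(\frac12,1)\}$. The value $\frac34$ represents its whole gap and need not be attained in any model.

**Theorem 4.4.** *Let $M$ be any model and $\Gamma$ a $D$-sequent of modal depth at most $k$. Then $\mathsf{Sat}(\Gamma)$ holds iff $\Gamma$ is satisfied in $F^kM$.*

*Proof.* We use induction on $k$. If $\Gamma$ contains no modal operator, in particular if $k=0$, the claim holds because $F^kM$ is nonempty.

Otherwise, let $X$ be the state set of $M'=F^{k-1}M$, and put $\tau(v_i)=[\![\psi_i]\!]_{M'}$. Then $\tau$ realizes a conclusion $\Delta$ iff $\Delta[\psi]$ is satisfied in $M'$. The states of $F^kM=FM'$ are the elements $t\in FX$. By Lemma 3.4(b), the value of $\heartsuit_i\psi_i$ at $t$ is

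$$b_i(t)=[\![\heartsuit_i]\!]_X(\tau(v_i))(t).$$

Let $a$ range over the vectors in $H^n$ with $a\models\Gamma$, and $\Delta$ over the conclusions of $R$. Then

$$
\begin{aligned}
&\Gamma\text{ is satisfied in }F^kM\\
&\iff\exists t\in FX.\ \ b(t)\models\Gamma\\
&\iff\exists a\ \exists t\in FX.\ \ r(b(t))=a&&\text{(Lemma 4.1)}\\
&\iff\exists a\ \exists t\in FX.\ \ (X,\tau,t)\models P_a&&\text{(definition of }P_a)\\
&\iff\exists a\ \exists R\in\mathcal R_{P_a}\ \forall\Delta.\ \ \Delta[\psi]\text{ is satisfied in }M'&&\text{(R1)}\\
&\iff\exists a\ \exists R\in\mathcal R_{P_a}\ \forall\Delta.\ \ \mathsf{Sat}(\Delta[\psi])&&\text{(induction).}
\end{aligned}
$$

The last line is the definition of $\mathsf{Sat}(\Gamma)$. ∎

## 5 The Polynomial Space Bound

We now obtain the main theorem of [1] by evaluating the recursion.

**Theorem 5.1.** *In every polynomial-space bounded logic, satisfiability of sequents is in PSpace.*

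*Proof.* If the logic has no models, then nothing is satisfiable, so assume that it has one. Let $\Gamma_0$ be an input of size $N$ and modal depth $k\le N$. Let $D$ be the least common denominator of its endpoints and shift constants, so that $D\le2^N$.

If $\mathsf{Sat}(\Gamma_0)$ holds, then $\Gamma_0$ is satisfiable by Theorem 4.4. Conversely, if $\Gamma_0$ is satisfied in a model $M$, then it is satisfied in $F^kM$ by Lemma 3.4, so $\mathsf{Sat}(\Gamma_0)$ holds by Theorem 4.4.

We evaluate $\mathsf{Sat}$ deterministically, by three nested loops over $a$, the index of $R$ and the index of $\Delta$. Every sequent that arises has at most $N$ literals. Each literal consists of a subformula of $\Gamma_0$ and an interval whose endpoints are multiples of $1/D$, and thus have $O(N)$ bits. So these sequents, the vectors $a$ and the premises $P_a$ all have size $O(N^2)$. Testing $a\models\Gamma$ takes polynomial time, since all intermediate values lie in $H$. By (R3), the two indices can be stored, and $\Delta$ computed, in space polynomial in $N$.

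Each call therefore needs polynomial space apart from its recursive calls, and at most $k+1$ calls are active at once. ∎

## 6 Case Study: The Logic of 'Generally'

To make the principal application self-contained, we check Definition 3.2 for $\mathcal L_{\mathsf{gen}}$. This section condenses the argument of [1, Section 5]. It uses two standard facts [7]:

- By Carathéodory's theorem, a point in the convex hull of $S\subseteq\mathbb R^m$ is a convex combination of at most $m+1$ points of $S$.
- Rational linear programs can be solved in polynomial time. This also decides systems with strict inequalities, by maximizing a common slack variable bounded by 1.

**Lemma 6.1.** *Let $s=[\![\boldsymbol G]\!]_X(f)(\mu,g)$, and let $U$ be $(c,1]$ or $[c,1]$, where $c\in[0,1]$. Then $s\in U$ iff $\mu(f\in U)\in U$.*

*Proof.* We may assume that $U$ is neither empty nor $[0,1]$. We have $s>c$ iff $\mu(f\ge\alpha)>c$ for some $\alpha>c$. The sets $\{f\ge\alpha\}$ increase to $\{f>c\}$ as $\alpha\downarrow c$, so this is equivalent to $\mu(f>c)>c$.

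It follows that $s\ge c$ iff $\mu(f>\alpha)>\alpha$ for all $\alpha\in[0,c)$. This condition implies $\mu(f\ge c)\ge c$ on letting $\alpha\uparrow c$. The converse holds because $\mu(f>\alpha)\ge\mu(f\ge c)$ for $\alpha<c$. ∎

**Theorem 6.2.** *The logic $\mathcal L_{\mathsf{gen}}$ meets Definition 3.2.*

*Proof.* Let $P$ be a premise. Its atomic literals concern distinct atoms and have nonempty intervals, so they can always be met by choosing the second component of $t=(\mu,g)$.

Let the other literals be $\boldsymbol Gv_i\in I_i$ for $1\le i\le n$. Write $I_i^-$ and $I_i^+$ for the parts of $[0,1]\setminus I_i$ below and above $I_i$, and put $U_i=I_i\cup I_i^+$. By Lemma 6.1, these literals hold iff

$$\mu(\tau(v_i)\in U_i)\in U_i\quad\text{and}\quad\mu(\tau(v_i)\in I_i^+)\notin I_i^+\qquad(1\le i\le n).\tag{$*$}$$

These conditions are one-sided rational bounds on the probabilities of $2n$ events.

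A *box* is a conclusion $\Delta$ in which each $\Delta(v_i)$ is a nonempty member of $\{I_i^-,I_i,I_i^+\}$. Under any valuation, the values at a point $x$ lie in exactly one box $\Delta$. This box determines a vector $u_\Delta\in\{0,1\}^{2n}$ recording which of the events contain $x$. We let $\mathcal R_P$ contain a co-rule for each list of $2n+1$ boxes, repetitions allowed, such that some convex combination of their vectors meets the bounds in $(*)$.

If $\tau$ realizes all boxes in such a list, choose a witness for each entry and place the corresponding weight on it. The resulting distribution satisfies $(*)$. Conversely, suppose that $\mu$ satisfies $(*)$. Its vector of $2n$ probabilities is a convex combination of the vectors of realized boxes, and $2n+1$ of these suffice by Carathéodory's theorem. This proves (R1).

Each endpoint of a box is 0, 1 or an endpoint in $P$, which gives (R2). A list of boxes can be written with $O(n^2+1)$ bits and serves as its own index. Linear programming decides whether it defines a co-rule, which gives (R3). ∎

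Theorems 5.1 and 6.2 yield [1, Corollary 5.11]:

**Corollary 6.3.** *Satisfiability of sequents in $\mathcal L_{\mathsf{gen}}$ is in PSpace.*

## 7 Conclusions and Future Work

We have proved the PSpace criterion of [1] in full generality from one identity for the model $FM$ and one rounding map. The decision procedure checks satisfaction in $F^kM$, and the answer is independent of $M$. The other case studies of [1], namely fuzzy $\mathcal{ALC}$, quantitative fuzzy $\mathcal{ALC}$ and metric modal logic, use the criterion only through its statement. Theorem 5.1 can take its place there, and we have not repeated the verification of its hypothesis for those logics.

Our procedure searches all of $H^n$, so the goal-directed tableau calculus of [1] is likely to be the better basis for an implementation. The question raised in [1] about global assumptions is not settled by our argument, since an assumption that holds at all states of $M$ need not hold at all states of $FM$.

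## References

[1] S. Gebhart, L. Schröder and P. Wild. Non-expansive quantitative coalgebraic logic. arXiv:2510.11080. Full version of a paper to appear at CSL 2027.

[2] S. Gebhart, L. Schröder and P. Wild. Non-expansive fuzzy $\mathcal{ALC}$. In *IJCAI 2025*, pages 4509–4517. Full version: arXiv:2505.09416.

[3] S. Gebhart, L. Schröder and P. Wild. Non-expansive fuzzy modal logic has uniform interpolation. arXiv:2610.32335, 2026.

[4] C. Kupke, A. Kurz and Y. Venema. Completeness for the coalgebraic cover modality. *Logical Methods in Computer Science*, 8(3), 2012.

[5] R. E. Ladner. The computational complexity of provability in systems of modal propositional logic. *SIAM Journal on Computing*, 6(3):467–480, 1977.

[6] D. Pattinson. Coalgebraic modal logic: Soundness, completeness and decidability of local consequence. *Theoretical Computer Science*, 309:177–193, 2003.

[7] A. Schrijver. *Theory of Linear and Integer Programming*. Wiley, 1986.

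[8] L. Schröder and D. Pattinson. Shallow models for non-iterative modal logics. In *KI 2008*, LNCS 5243, pages 324–331. Springer, 2008.

[9] L. Schröder and D. Pattinson. PSPACE bounds for rank-1 modal logics. *ACM Transactions on Computational Logic*, 10(2):13:1–13:33, 2009.

[10] L. Schröder and D. Pattinson. Description logics and fuzzy probability. In *IJCAI 2011*, pages 1075–1081.

[11] U. Straccia. Transforming fuzzy description logics into classical description logics. In *JELIA 2004*. Springer, 2004.
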